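# Online Load Balancing in Random Order for ℓ_p and Symmetric Norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive online and must be assigned to $m$ unrelated machines so as to minimize a norm of the loads. In worst-case order, the best competitive ratio for the $\ell_p$ norm is $\Theta(\min\{p,\log m\})$. In uniformly random order, the tight ratio has recently been found for the makespan. We determine it for every $p$: it is $\Theta(\sqrt{\min\{p,\log m\}})$. More generally, we determine it up to an absolute constant for every Orlicz norm, which gives $\Theta(\sqrt{\log(2m/k)})$ for the sum of the $k$ largest loads. For an arbitrary monotone symmetric norm we obtain the ratio $O(\sqrt{\log m}\,(\log\log m)^3)$. This improves on $O(\log m)$ and is optimal for the class up to the $\log\log m$ factors. Our algorithms run a greedy policy and a re-solving policy in separate phases, and repair the latter using learned prices.

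## 1 Introduction

Worst-case lower bounds for online scheduling rely on a carefully arranged input sequence. The random-order model asks how much of the difficulty remains when the adversary chooses the jobs but not their order.

Consider a data center in which each request must be sent at once to one of several different servers. The energy use of a server grows like the $p$-th power of its load, so the operator minimizes the $\ell_p$ norm of the loads. Two extreme policies suggest themselves.

The first is greedy: send each request where it is cheapest now. This policy learns nothing about future demand, and for the makespan its ratio in random order is $\Omega(\log m/\log\log m)$ [13]. The second treats the past as a prediction: schedule all requests seen so far optimally, and copy that schedule's decision for the newest one. This policy may pay the optimum again whenever the number of arrivals doubles. It also ignores the actual loads, so an unlucky server keeps receiving work.

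Can the two be combined into something better than either? Antoniadis, Gouleakis, Kleer and Kolev [1] answered a question of this kind for selection problems. They confine the re-solving rule of Kesselheim et al. [16] to a window $(n/c,n/d]$ of the arrivals, where its effect is governed by $\ln(c/d)$. Other arrivals go to a greedy rule with predicted thresholds, relaxed by a confidence parameter. Our algorithms for load balancing likewise run a greedy policy and a re-solving policy in separate phases.

### 1.1 Our models and contributions

Let $\|\cdot\|$ be a monotone symmetric norm on $\mathbb R^m$. Shorter vectors are padded with zeros, and $x^{\oplus r}$ consists of $r$ copies of $x$. The *doubling index* of the norm is the least integer $\kappa\ge1$ such that

$$\|x^{\oplus 2^\kappa}\|\ge 2\|x\|\qquad\text{for all }x\in\mathbb R^k_{\ge0}\text{ with }k2^\kappa\le m .$$

It is a finite analogue of the Boyd index of a function space, and $\kappa\le\lfloor\log m\rfloor+1$. Logarithms are binary.

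**$\ell_p$ norms.** Here $\kappa=\min\{\lceil p\rceil,\lfloor\log m\rfloor+1\}$.

**Orlicz norms.** These have the form $\|x\|=\inf\{t>0:\sum_uG(|x_u|/t)\le1\}$, where $G:[0,\infty)\to[0,\infty)$ is convex, $G(0)=0$ and $G\not\equiv0$. They include the $\ell_p$ norms for finite $p$. The sum of the $k$ largest loads is within a factor 2 of the Orlicz norm with $G(x)=(x-1/k)_+$. For these two norms $\kappa\le\log(m/k)+3$, and the all-ones vector of length $k$ shows that $\kappa>\log(m/k)$ for the former.

**Symmetric norms.** This class also contains every weighted sum of the sorted loads with nonincreasing weights, and all maxima of such sums.

**Theorem 1.1 (Main result).** *Consider online load balancing on unrelated machines in uniformly random order.*

1. *For every Orlicz norm there is an $O(\sqrt\kappa)$-competitive algorithm.*
2. *For every monotone symmetric norm there is an $O(\sqrt{\log m}\,(\log\log m)^3)$-competitive algorithm.*
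3. *For every monotone symmetric norm, every algorithm has ratio $\Omega(\sqrt\kappa)$.*

*All hidden constants are absolute.*

We outline the approach with $a\approx\sqrt\kappa$. A greedy policy serves the first $2^{-4a}$ fraction of the jobs at cost $O(\kappa/a)$. Re-solving on the remaining window costs $O(a)$, provided that each machine refuses jobs once it is $\Theta(a)$ jobs above twice its expected count. A refused job is placed using learned prices. The slack allowed in these prices doubles, on a logarithmic scale, with each further refusal. For general norms we must also stop the re-solved schedules from varying too much, which requires a third phase.

**Remark 1.2.** The algorithms are randomized and know the number of jobs, as in [13]. They do not know the optimum. We make no claim about running time.

### 1.2 Related work

We discuss worst-case order, then random order, and finally the origin of our tools.

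**Worst-case order.** The optimal ratio is $\Theta(\log m)$ for the makespan [2, 4] and $\Theta(p)$ for $\ell_p$ with $p\le\log m$ [3, 7]. Orlicz and symmetric norms were studied in [14, 15]. A deterministic $20\ln(2m)$-competitive algorithm for every monotone symmetric norm was given recently [21].

**Random order.** For sizes at most one, Gupta and Molinaro [11] and Molinaro [19] obtain $(1+\varepsilon)\mathrm{OPT}$ plus an additive term. Im et al. [13] proved the bounds $\Omega(\sqrt{\log m})$ and $O(\log m/\log\log m)$ for the makespan.

The closest work is [22], which finds the optimal makespan as a function of the offline load by a pricing method. It credits an $O(\sqrt{\log m})$ ratio for the makespan to two other recent works. The makespan case of Theorem 1.1 is therefore not new. We have not compared our proofs with those three, and the techniques may overlap. The makespan bound gives only $O(m^{1/p}\sqrt{\log m})$ for $\ell_p$. To our knowledge, the best ratios stated for general $p$ and for general symmetric norms were the worst-case ones.

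**Tools.** The backward analysis of re-solving is from [16]. Machine weights serve as predictions in [17, 18]. Least market-clearing prices come from the theory of gross substitutes [9, 10]. Witness trees are standard in balanced allocation [5, 8, 20]. Lemma 4.3 is an Occam argument in the sense of [6]. Our lower bound uses the tree of [13].

## 2 Preliminaries

### 2.1 Load balancing with uniformly random arrivals

There are $n$ jobs. Job $j$ has size $p_{uj}\in(0,\infty]$ on machine $u$, revealed on arrival. The *cost* of an integral or fractional assignment is the norm of its load vector. An algorithm is $\rho$-competitive if its expected cost is at most $\rho\cdot\mathrm{OPT}$.

Let $j_\ell$ be the $\ell$-th arrival and $S_\ell=\{j_1,\dots,j_\ell\}$. We fix an optimal assignment $\sigma(S)$ for each job set $S$. All such choices depend on the set alone, and random job names break ties. Given $S_\ell$ and all later arrivals, $j_\ell$ is uniform in $S_\ell$.

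Let $\varphi(k)$ be the norm of the vector $\mathbf 1_k$ with $\min\{k,m\}$ leading ones. We often use *majorization*: for $v,v'\ge0$, if the $k$ largest entries of $v$ sum to at most those of $v'$ for every $k$, then $\|v\|\le\|v'\|$. In particular $\varphi(k)/k$ is nonincreasing.

An instance is *normalized* if $\mathrm{OPT}\le1$, all finite sizes are powers of two and at most $1/\varphi(1)$, and $n$ is a sufficiently large power of two.

**Lemma 2.1.** *An algorithm with expected cost at most $\rho\ge1$ on normalized instances yields an $O(\rho)$-competitive algorithm.*

*Proof.* Given $\tau\ge\mathrm{OPT}$, divide the sizes by $4\tau$, round them up, and make those above $1/\varphi(1)$ infinite. Insert negligible dummy jobs at random positions. The instance is now normalized, so we get expected cost at most $4\rho\tau$.

Work in rounds, each with a guess $\tau$. A round ends when a job shows that the round's jobs have optimum above $\tau$, or would take the round's cost above $16\rho\tau$. Put that job on its fastest machine, at cost $c\le\mathrm{OPT}$. Then restart on the remaining jobs, which are still in uniform order, with guess $\max\{2\tau,c\}$. The initial guess is $0$.

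The first guess that reaches OPT is at most $2\,\mathrm{OPT}$. From then on, each round ends early with probability at most $1/4$. So the guesses have expected sum $O(\mathrm{OPT})$. ∎

All upper bounds below concern normalized instances.

### 2.2 Heights and prices

Let $\mu=\lfloor\log m\rfloor$. Define the *height* of level $z$ by $T(z)=1/\varphi(2^{\mu-z})$ for $z=0,\dots,\mu$. Interpolate $\log T$ linearly, and set $T(z)=2^{z-\mu}T(\mu)$ for $z\ge\mu$. The *unit price* is $w(z)=2^{z-\mu}/T(z)$.

Both functions are nondecreasing, so $\log w$ is 1-Lipschitz. We have $w\ge\varphi(1)/m$, and $w(z)=\varphi(1)$ for $z\ge\mu$. Rounding $z$ up and using the definition of $\kappa$ gives

$$T(z+2\kappa)\ge2T(z).\tag{1}$$

Put $z(x)=\min\{z\ge0:T(z)\ge x\}$, $W(x)=w(z(x))$ and $g(x)=xW(x)$. Let $\Gamma=\sup\{\sum_ug(L_u):L\ge0,\ \|L\|\le1\}$.

**Lemma 2.2.** *Always $\Gamma\le\mu+1$. For an Orlicz norm, $\Gamma\le4$ and $\|L\|\le1+2\sum_ug(L_u)$ for all $L\ge0$.*

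*Proof.* If $\|L\|\le1$, the $i$-th largest entry is at most $1/\varphi(i)$, so its $g$-value is at most $2^{-\lfloor\log i\rfloor}$. These bounds sum to at most $\mu+1$.

For an Orlicz norm, $G(T(z))=2^{z-\mu}$ at integers $z\le\mu$. Hence $g$ and $G$ agree within a factor 2 on $(T(0),T(\mu)]$, and $G\le g\le2/m$ on $[0,T(0)]$. This gives $\Gamma\le4$. By convexity, the entries up to $T(\mu)$ have norm at most $\max\{1,\sum G(L_u)\}$. Each larger entry adds at most $\varphi(1)L_u=g(L_u)$. ∎

For integers $h$ and $\Lambda\ge1$ define

$$R_\Lambda(h)=1+\frac{2^{-h}}{\Lambda}\int_{\{z\ge0\,:\,T(z)\le2^h\}}T(z)\,dz\ \le\ 1+\frac{4\kappa}{\Lambda},\tag{2}$$

where the inequality follows from (1). We will give each assigned job an integer *label*. A job of size $p$ and label $h$ has *price* $pW(2^{h-1})$.

**Lemma 2.3.** *Consider a labeled assignment of total price $\pi$.*

1. *Suppose that the norm is Orlicz and each label $h$ has load at most $C2^h$ on each machine. Then the cost is at most $8C+4\pi$.*
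2. *Suppose that each label $h$ has load at most $CR_\Lambda(h)2^h$ on each machine. Then the cost is at most $O(C(1+\mu/\Lambda))+2^\Lambda\pi$.*

*Proof.* (1) Let $L$ be the load vector and $x_u=L_u/(8C)$. Labels with $2^{h-1}<x_u$ carry load at most $L_u/2$ on $u$. So the price on $u$ is at least $W(x_u)L_u/2=4Cg(x_u)$. Apply Lemma 2.2 to $x$.

(2) Let $z_h=z(2^{h-1})$. A job with $z_h\ge\mu$ adds at most its price to the cost. Group the other labels by $i=\lfloor z_h/\Lambda\rfloor$. There are at most $1+\mu/\Lambda$ groups.

For group $i$ let $z^*=\min\{\mu,(i+1)\Lambda\}$. Its labels satisfy $2^h\le2T(z^*)$, so its loads are at most $C_iT(z^*)$, where

$$C_i=C\Big(4+2\sum_{h\text{ in group }i}(R_\Lambda(h)-1)\Big).$$

Let $V_i$ be its total size. Majorization by a multiple of $\mathbf 1_{2^{\mu-z^*}}$ bounds its cost by $\max\{C_i,V_iw(z^*)\}$. The second term is at most $2^\Lambda$ times the price of the group. Finally, all these labels have $2^h\le T(\mu+1)$, so

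$$\sum_h(R_\Lambda(h)-1)\le\frac1\Lambda\int_0^{\mu+1}T(z)\sum_{h:\,2^h\ge T(z)}2^{-h}\,dz\le\frac{2(\mu+1)}\Lambda.\qquad∎$$

## 3 ℓ_p and Orlicz norms

We analyze the two policies in two settings, so that Section 4 can reuse them. In each, $a$ is the least power of two with $a\ge2^{10}$ that meets the stated condition.

- **(O)** The norm is Orlicz, $a^2\ge\kappa$, and $b=0$.
- **(S)** The norm is arbitrary, $a^2\ge\mu+1$, and $b=2\log a$.

Let $K=32a(b+4)$. In both settings $K,\kappa,\Gamma\le a^2$.

Fix an optimal assignment of all jobs, with loads $L^*$. If it gives job $j$ size $p_j^*$ on machine $u$, set $v_j^*=p_j^*W(L_u^*)$. Then $\sum_jv_j^*\le\Gamma$.

### 3.1 Greedy policy

> **Algorithm 1: Greedy($\Lambda$).** Each machine $u$ has slots $(u,z)$ for $z=0,\Lambda,2\Lambda,\dots$. A slot is *open* while its load is below $4T(z)$. Among the open slots with $p_{uj}\le T(z)$, job $j$ takes one that minimizes the *payment* $p_{uj}w(z)$. Its label is $\lceil\log T(z)\rceil$.

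Let $\Phi$ be the total payment, which is at least the total price. A machine has at most $2R_\Lambda(h)$ slots with label $h$, each of load at most $5\cdot2^h$. So label $h$ has load at most $10R_\Lambda(h)2^h$.

**Lemma 3.1.** *(1) Greedy(1), run on a job set $J$ in any order, has $\Phi\le4\sum_{j\in J}v_j^*$. (2) Greedy($a$), run on the first $n2^{-4a}$ arrivals, has expected cost $O(a)$.*

*Proof.* Let $\gamma_j$ be what job $j$ would pay in the current state. We claim that for every job set $J$,

$$\sum_{j\in J}\gamma_j\le2^\Lambda\Big(\sum_{j\in J}v_j^*+\Phi/4\Big).\tag{3}$$

Let $(u,z)$ be the lowest open slot of $u$ with $T(z)\ge L_u^*$. All optimal jobs of $u$ may use it. If $z<z(L_u^*)+\Lambda$, each would pay at most $2^\Lambda v_j^*$. Otherwise slot $(u,z-\Lambda)$ is closed and has collected at least $4\cdot2^{z-\Lambda-\mu}$, while these jobs together would pay at most $T(z)w(z)=2^{z-\mu}$. This proves (3).

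The values $\gamma_j$ only increase, so (3) in the final state gives part 1. In part 2, (3) shows that each arrival multiplies $\mathbb E[\Gamma+\Phi]$ by at most $1+2^{a+1}/n$. Hence $\mathbb E\Phi\le\Gamma(\exp(2^{1-3a})-1)\le2^{-a}$. Now use (2) and Lemma 2.3. ∎

### 3.2 Re-solving policy

A *rule* $f$ maps each job set $S$ to a fractional assignment $f(S)$ of $S$. For a window $(n_0,n_1]$ put $H=\sum_{n_0<\ell\le n_1}1/\ell$. A *bin* is a pair $\beta=(u,p)$ of a machine and a size. Its *rate* at step $\ell$ is

$$\rho_\beta(\ell)=\frac1\ell\sum_{j\in S_\ell:\,p_{uj}=p}f_{uj}(S_\ell).$$

> **Algorithm 2: Resolve($f,n_0,n_1$).** At step $\ell\in(n_0,n_1]$, job $j=j_\ell$ *proposes* to machine $u$ with probability $f_{uj}(S_\ell)$. Its bin is $\beta=(u,p_{uj})$. Accept the proposal if $\beta$ then holds at most $K+2\sum_{n_0<i\le\ell}\rho_\beta(i)$ jobs. Otherwise the job *overflows*, and is placed by Algorithm 4 of Appendix A.

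Call the first $K$ accepted jobs of every bin the *reserve*. The load of the other accepted jobs is at most $2\sum_\ell\mathrm{load}(f(S_\ell))/\ell$. So they cost at most $2Ht$ if every $f(S)$ costs at most $t$.

The next statement is our main technical result. It is proved in Appendix A.

**Proposition 3.2.** *For every rule and every window with $H\le3a$, the overflowing jobs have expected cost $O((b+1)^2a)$.*

### 3.3 Combining the policies

*Proof of Theorem 1.1(1).* Use setting (O). In Phase I, run Greedy($a$) on the first $n2^{-4a}$ jobs. In Phase II, run Resolve($\sigma,n2^{-4a},n$), for which $H\le3a$. By the results above, everything except the reserve has expected cost $O(a)$.

Give a reserve job of size $p$ the label $\log p$. Then label $h$ has load at most $K2^h$ on each machine, and the job's price is at most $g(p)$. Since $W$ is nondecreasing, the $g$-values of the job sizes in $\sigma(S_\ell)$ sum to at most $\Gamma$. So the expected total price is at most $H\Gamma$. Lemma 2.3(1) bounds the expected cost of the reserve by $8K+4H\Gamma=O(a)$. Finally, $a=O(\sqrt\kappa)$. ∎

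## 4 Symmetric norms

We now use setting (S). Only the reserve needs a new argument. The difficulty is that the schedules $\sigma(S_\ell)$ may use very different job sizes, and a mixture of them can have large norm.

Let $\Theta$ be the set of powers of two in $(1/\varphi(m),1/\varphi(1)]$, so $|\Theta|\le a^2$. For a vector of counts $\nu=(\nu_\theta)_{\theta\in\Theta}$ put

$$\Psi(\nu)=\Big\|\sum_{\theta\in\Theta}\theta\,\mathbf 1_{\nu_\theta}\Big\|.$$

The *profile* of an integral assignment counts, for each $\theta$, its jobs of size at least $\theta$.

**Lemma 4.1.**

1. *$\Psi$ is monotone and subadditive, and $\Psi\le2m$.*
2. *If each $v_\theta$ has entries in $[0,\theta]$, at most $\nu_\theta$ of them nonzero, then $\|\sum_\theta v_\theta\|\le\Psi(\nu)$.*
3. *An assignment with cost $t$ and profile $\nu$ has $\Psi(\nu)\le2t$ and $\theta\varphi(\nu_\theta)\le t$.*
4. *Suppose that some part of each $f(S)$ is integral and costs at most $t\le1$. If $\nu_\theta$ counts the proposals of size $\theta$ from that part, then $\mathbb E[\theta\varphi(\nu_\theta)]\le t(1+H)$.*

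*Proof.* The $k$ largest entries of the vector defining $\Psi$ sum to $\sum_\theta\theta\min\{k,\nu_\theta\}$, and $\sum_\theta\theta\le2/\varphi(1)$. So parts 1 and 2 follow by majorization. Part 3 holds because the $k$ largest job sizes sum to at most the $k$ largest loads.

For part 4, let $q$ be the largest integer with $\theta\varphi(q)\le t$. By part 3, $\mathbb E\nu_\theta\le Hq$. If $q>0$, use $\varphi(\nu_\theta)\le(1+\nu_\theta/q)\varphi(q)$. ∎

Let $\nu_\theta$ count all proposals of size $\theta$ in a window. Reserve jobs with sizes in $\Theta$ cost at most $K\Psi(\nu)$. Smaller ones add at most $2K/\varphi(m)$ to each load. So if every $f(S)$ costs $O(1)$ and $H\le3a$, the window has expected cost

$$O(a\log^2a)+K\cdot\mathbb E\Psi(\nu).\tag{4}$$

> **Algorithm 3: Symmetric norms.**
>
> **Phase I.** Run Greedy($a$) on the first $n2^{-4a}$ jobs.
>
> **Phase II.** Run Resolve on $(n2^{-4a},n/a^{10}]$ with the rule of Section 4.1.
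>
> **Phase III.** For each power of two $q$ with $n/a^{10}\le2q\le n/2$, serve arrivals $2q+1,\dots,4q$ as in Section 4.2.

### 4.1 Phase II: preferring small sizes

Given $S$ and $\theta\in\Theta$, choose a partition $S=F_\theta\cup M_\theta\cup X_\theta$ that minimizes $|X_\theta|$ subject to two conditions:

- $F_\theta$ has an assignment of cost at most $a^{-5}$;
- $M_\theta$ has an assignment with all loads below $\theta$.

The rule treats job $j$ as follows. If $j$ lies in some $F_\theta$, it follows the assignment of one such set and is called *free*. Otherwise, take the least $\theta$ such that $j\in M_\theta$ and $j$ has size at least $\theta$ in $\sigma(S)$, and follow the assignment of $M_\theta$. If there is no such $\theta$, follow $\sigma(S)$.

**Lemma 4.2.** *This rule has cost at most 4, and $\mathbb E\Psi(\nu)=O(1)$ in Phase II.*

*Proof.* The free jobs cost at most $a^{-3}$, and those following $\sigma(S)$ cost at most 1. The rest cost at most 2, by parts 2 and 3 of Lemma 4.1 applied to the profile of $\sigma(S)$. By part 4, free proposals add at most $|\Theta|a^{-3}(1+3a)\le4$ to $\mathbb E\Psi(\nu)$.

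A non-free job that receives size $\theta\in\Theta$ cannot lie in $M_\theta$, so it lies in $X_\theta$. We bound $|X_\theta|$ using the overall optimum. Call a job *light* if $p_j^*\le L_u^*/a^8$ on its optimal machine $u$. Call $S$ *good* if its light jobs have optimal load at most $a^{-5}L_u^*$ on every $u$.

For fixed $u$, the sum of $a^8p_j^*/L_u^*$ over its light jobs in $S_{n/a^{10}}$ has terms in $[0,1]$ and mean at most $a^{-2}$. Sampling without replacement has no larger exponential moments than sampling with replacement [12]. So the sum exceeds $a^3$ with probability at most $e^{1-a^3}$. Hence all sets in Phase II are good except with probability at most $1/m$. The exception adds at most 2 to $\mathbb E\Psi(\nu)$.

Let $m_\theta$ count the machines with $L_u^*\ge\theta$, and let $X_\theta^*$ be their non-light optimal jobs. Then $|X_\theta^*|\le a^8m_\theta$ and $\Psi((m_\theta))\le2$. For good $S$, one admissible partition puts the light jobs in $F_\theta$, the jobs of $X_\theta^*$ in $X_\theta$, and the rest in $M_\theta$. Hence $|X_\theta|\le|X_\theta^*\cap S|$.

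Let $\nu'_\theta$ count the non-free proposals of size $\theta$ at steps with $S_\ell$ good. Then

$$\mathbb E\nu'_\theta\le\sum_{\ell\le n/a^{10}}\frac1\ell\cdot\frac\ell n|X_\theta^*|\le\frac{m_\theta}{a^2}.$$

Subadditivity gives $\Psi(\nu')\le2(1+\sum_{\theta:m_\theta>0}\nu'_\theta/m_\theta)$, whose expectation is at most 4. ∎

### 4.2 Phase III: predicting the profile

Let $Q=S_q$. Our prediction $A$ is the profile of $\sigma(Q)$, with positive entries rounded up to powers of two. Thus $\Psi(A)\le4$, and $A$ has at most $(\mu+3)^{|\Theta|}\le e^{a^3}$ possible values.

Remove the first $q$ arrivals and start a fresh run of Resolve on the window $(q,3q]$ of the remaining sequence. Given $Q$, this sequence is in uniform order, and $H<2$.

The rule chooses a smallest set $X(S)\subseteq S$ such that $S\setminus X(S)$ has a fractional assignment of cost at most 8, with total mass at most $8A_\theta$ on each size $\theta\in\Theta$. It uses this assignment, and follows $\sigma(S)$ on $X(S)$. Its cost is at most 9.

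**Lemma 4.3.** *In each window of Phase III, $\mathbb E\Psi(\nu)=O(\log a)$.*

*Proof.* Condition on $U=S_{4q}$, so that $Q$ is a uniform quarter of $U$. For a value $A$ of conditional probability $\delta_A>0$, let

$$X_A=\{j\in U:\Pr[j\in Q\mid A]<1/8\}.$$

Given $A$, Markov's inequality shows that $|Q\cap X_A|\le3|X_A|/16$ with probability at least $1/3$. Without conditioning on $A$, Hoeffding's inequality [12] bounds the probability of this event by $e^{-|X_A|/128}$. So $|X_A|\le128\ln(3/\delta_A)$, and therefore $\mathbb E|X_A|=O(a^3)$.

Assign each $j\in U\setminus X_A$ according to the distribution of its machine in $\sigma(Q)$, given $A$ and $j\in Q$. Entrywise, this is at most 8 times the conditional mean of $\sigma(Q)$. It therefore meets both requirements of the rule. Hence $|X(S)|\le|X_A|$ for every $S\subseteq U$, and the sets $X(S)$ make $O(a^3)$ proposals in expectation.

Among these proposals, those of size at most $a^{-3}/\varphi(1)$ add $O(1)$ to $\mathbb E\Psi(\nu)$. There are $O(\log a)$ larger sizes, and each adds $O(1)$ by Lemma 4.1(4).

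Let $\nu'$ count the other proposals. Given $Q$, expose the steps backwards. Step $\ell$ contributes to $\nu'_\theta$ with conditional probability at most $8A_\theta/\ell$, so $\mathbb E\,e^{\nu'_\theta-32A_\theta}\le1$. Thus $\mathbb E(\nu'_\theta-32A_\theta)_+\le1$, and

$$\mathbb E\Psi(\nu')\le32\cdot4+\sum_\theta\theta\varphi(1)\le130.\qquad∎$$

*Proof of Theorem 1.1(2).* Phase I costs $O(a)$ in expectation. There are $O(\log a)$ later windows. Since $K=O(a\log a)$, each costs $O(a\log^2a)$ by (4). The total is $O(a\log^3a)$, with $a=O(\sqrt{\log m})$. ∎

## 5 Lower bound

*Proof of Theorem 1.1(3).* We first recall the construction of [13]. The root of a tree has rank $\Delta$. A vertex of rank $d$ has $2^{\Delta-d'}$ children of rank $d'$ for each $0\le d'<d$. There are $\prod_{d<\Delta}(1+2^{\Delta-d})\le2^{2\Delta^2}$ vertices. They are the machines, named uniformly at random. Each edge is a job that can use only its two ends. Sending each edge to its lower end puts at most one job on every machine.

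Fix $d<\Delta$. With probability at least $1/2$, the first arriving edge from the root to a child of rank at least $d$ leads to a child $v$ of rank exactly $d$. Condition on this, and delete the other such edges, which have not yet arrived. The remaining forest has an automorphism exchanging the root and $v$, and it preserves the law of the observed history. So the edge is assigned to the root with probability $1/2$. In expectation the root receives at least $\Delta/4$ jobs.

We may assume $\kappa\ge3$. By minimality of $\kappa$, some $x\in\mathbb R^k_{\ge0}$ with $k2^{\kappa-1}\le m$ has $\|x^{\oplus2^{\kappa-1}}\|<2\|x\|$. Set $\Delta=\lfloor\sqrt{(\kappa-1)/2}\rfloor$. For each $x_i>0$, take a separate tree whose jobs have size $x_i$.

Then $\mathrm{OPT}<2\|x\|$. The argument above applies to each tree, so root $i$ has expected load at least $x_i\Delta/4$. By symmetry and convexity of the norm, the expected cost is at least $\Delta\|x\|/4$. Hence some naming of the machines forces ratio at least $\Delta/8$. ∎

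## 6 Conclusion

For $\ell_p$ norms, random order reduces the optimal ratio to the square root of its worst-case value. For general symmetric norms, a factor $(\log\log m)^3$ separates our bound from the lower bound for the class. We also do not know the optimal ratio for each individual norm outside the Orlicz family.

## Appendix A: Placing the overflowing jobs

This appendix proves Proposition 3.2. Section A.1 defines the prices and Section A.2 the algorithm. Section A.3 shows that each refusal is explained by many earlier overflows, and Section A.4 shows that such explanations are unlikely. Section A.5 adds up the costs.

There are *tiers* $k=1,\dots,k^*$, where $k^*=\log a$, with parameters

$$\Lambda_k=2^ka,\qquad N_k=8^kK,\qquad D_k=4k+b,\qquad\varepsilon_k=2^{-k-\Lambda_k-1}/N_k.$$

Set $N_0=K$. Note that $D_k<a$, $N_k\le a^5$, $N_{k-1}\ge64\Lambda_k$ and $N_{k^*}\ge128a^4$.

### A.1 Learned prices

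Given machine levels $\mathbf z\in\mathbb R^m_{\ge0}$, put

$$\zeta_{uj}=\max\{z_u,z(p_{uj})\},\qquad c_{uj}=\log\big(p_{uj}w(\zeta_{uj})\big).$$

Pairs of infinite size are ignored. Define $\eta_j$ and $x_{uj}=(\eta_j-c_{uj})_+$ by requiring $\sum_ux_{uj}=1$. Then $\eta_j\le\min_uc_{uj}+1$.

For tier $k$, let $y^k_{uj}=\min\{1,(\psi-c_{uj})_+\}$, where $\psi\le\eta_j+\Lambda_k+1$ is maximal subject to $\sum_uy^k_{uj}\le N_k$. The vectors $x$ and $y^k$ are Euclidean projections onto fixed polytopes, so they are continuous in $\mathbf z$.

The *demand* of a job set $S$ for machine $u$ is

$$d_u=\sum_{j\in S}p_{uj}\Big(x_{uj}+\sum_k\varepsilon_ky^k_{uj}\Big).$$

Call $\mathbf z$ *feasible* if $d_u\le8T(z_u)$ for all $u$.

**Lemma A.1.** *There is a least feasible vector $\mathbf z(S)$. It is nondecreasing in $S$, and it satisfies $V:=\sum_{j\in S}2^{\eta_j}\le4\Gamma$.*

*Proof.* The feasible set is closed, and it is nonempty because $T$ is unbounded. Raising other machines' levels cannot lower $\eta_j$ or $\psi$, so it cannot lower $d_u$. The feasible set is therefore closed under coordinatewise minima and has a least element. Removing jobs preserves feasibility, which gives monotonicity.

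At $\mathbf z(S)$, if $z_u>0$ then $d_u=8T(z_u)$, since otherwise $z_u$ could be lowered. Let $E=\sum_{u:z_u>0}T(z_u)w(z_u)$. By the choice of $\varepsilon_k$,

$$8E\le\sum_uw(z_u)d_u\le\sum_j\sum_u2^{c_{uj}}\Big(x_{uj}+\sum_k\varepsilon_ky^k_{uj}\Big)\le2V.$$

Pricing each job on its optimal machine gives

$$V\le2\sum_uL_u^*\,w(\max\{z_u,z(L_u^*)\})\le2\Gamma+2E.$$

Together these give $V\le4\Gamma$. ∎

### A.2 The algorithm

At every step $\ell$ of the window, compute these quantities for $j=j_\ell$ at $\mathbf z(S_\ell)$. For each $k$, draw a *$k$-list* of machines with marginals $y^k_{uj}$, whose length is $\sum_uy^k_{uj}$ rounded up or down. (Lay intervals of lengths $y^k_{uj}$ end to end and intersect them with a randomly shifted integer grid.) The length is at most $N_k$. If it is smaller, then $\psi=\eta_j+\Lambda_k+1$, so

$$\text{the list contains every }u\text{ with }c_{uj}\le\eta_j+\Lambda_k.\tag{5}$$

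A listed machine $u$ has *label* $h=\lceil\log T(\zeta_{uj}+3\Lambda_k)\rceil$, *depth* $s=h-\log p_{uj}\ge0$, and *key* $(u,h,\min\{s,a\})$. Placing $j$ at this key means assigning it to $u$ with label $h$. Its price is then at most

$$p_{uj}\,w(\zeta_{uj}+3\Lambda_k)\le2^{\eta_j+4\Lambda_k+1}.\tag{6}$$

Let $r_k(h)=\lceil R_{\Lambda_k}(h)+N_k2^{-D_k}\rceil$. Each tier keeps separate records for the three job types below.

> **Algorithm 4: Overflow.** An overflowing job starts in tier 1. In tier $k$, apply the first case that fits its $k$-list.
>
> - **Tiny:** some depth is at least $a$. Take the first such key $(u,h,a)$. Place the job there if the key's load is below $2^h$. Otherwise the job *fails*.
> - **Roomy:** the list has length $N_k$, or some depth is at least $D_k$. A key has $N_k$ places if its depth is at least $D_k$, and one place otherwise. Take any free place at a listed key.
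> - **Tight:** all other lists. Key $(u,h,s)$ has $32r_k(h)2^s$ places in each of $D_k$ layers. Take a free place at a listed key in the lowest possible layer.
>
> A roomy or tight job that finds no place is *refused* and moves to tier $k+1$. A job refused by tier $k^*$ fails. Failed jobs go to a separate run of Greedy(1).

Summing over depths, layers and types, tier $k$ puts load at most

$$38D_k^2\,r_k(h)\,2^h\tag{7}$$

with label $h$ on any machine.

### A.3 Structural lemmas

We identify steps with their jobs. The first lemma is a Hall condition. It holds even though the lists were drawn at different prices.

**Lemma A.2.** *Let $J$ be a set of steps that are tight in tier $k$, and let $U$ be the set of keys on their $k$-lists. Then $|J|\le\sum_{(u,h,s)\in U}16R_{\Lambda_k}(h)2^s$.*

*Proof.* Write $\Lambda=\Lambda_k$. An argument $\ell$ denotes values at $\mathbf z(S_\ell)$. Fix $j\in J$, arriving at step $\ell_0$. Put $M=\eta_j(\ell_0)+\Lambda$ and $\hat c_u=\min\{c_{uj},M\}$. Call $\ell\in[\ell_0,n_1]$ *live* if $\eta_j(\ell)\le M$. The live steps form an interval.

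Suppose $x_{uj}(\ell)>0$ at a live step. Then $c_{uj}(\ell_0)\le c_{uj}(\ell)<M$, so $u$ is listed by (5), say with key $(u,h,s)$. Let $\zeta=\zeta_{uj}(\ell_0)$. Between $\zeta$ and $\zeta+3\Lambda$, $\log T$ grows by at most $s<\Lambda$, so $\log w$ grows by at least $2\Lambda$. Since $c_{uj}(\ell_0)\ge\eta_j(\ell_0)-1$, we have $\hat c_u=M$ once $z_u\ge\zeta+3\Lambda$.

Let $\bar z_h=\max\{z:T(z)\le2^h\}\ge\zeta+3\Lambda$. It follows that $z_u(\ell)\le\bar z_h$ and

$$\hat c_u(\ell+1)-\hat c_u(\ell)\le\delta_{uh}(\ell):=\min\{z_u(\ell+1),\bar z_h\}-\min\{z_u(\ell),\bar z_h\}.$$

For each live $\ell<n_1$, let $j$ charge $\frac2\Lambda x_{uj}(\ell)\delta_{uh}(\ell)$ to its key at $u$. If $n_1$ is live, it also charges $x_{uj}(n_1)$.

We claim that $j$ charges at least 1 in total. This is clear if $n_1$ is live. Otherwise consider $P(c)=\min_x\sum_u(x_uc_u+x_u^2/2)$, minimized over probability vectors. At a live step, $x_{\cdot j}(\ell)$ is the minimizer for $\hat c(\ell)$. Hence

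$$P(\hat c(\ell+1))-P(\hat c(\ell))\le\sum_ux_{uj}(\ell)\big(\hat c_u(\ell+1)-\hat c_u(\ell)\big).$$

At $\ell_0$ we have $P\le\eta_j(\ell_0)$. At the first step that is not live, $P\ge\min_u\hat c_u\ge M-1$. So the charge is at least $2(\Lambda-1)/\Lambda\ge1$.

All jobs charging $(u,h,s)$ have size $2^{h-s}$ on $u$. By feasibility, their masses $x_{uj}(\ell)$ sum to at most $2^{s-h}\cdot8T(z_u(\ell))$. So the key receives at most

$$2^{s-h}\Big(8\cdot2^h+\frac{16}\Lambda\int_0^{\bar z_h}T(z)\,dz\Big)\le16R_\Lambda(h)2^s.\qquad∎$$

For the analysis only, *tag* each list entry of depth $s$ independently with probability $\min\{1,2^{a-s}\}$. A *$k$-link* goes from step $\ell$ to an earlier step $i$ if some key on the $k$-list of $\ell$ is tagged on the $k$-list of $i$. Entries of roomy and tight lists are always tagged.

Let $O_k$ be the set of steps that reach tier $k$, and let $O_{k^*+1}$ be those refused by tier $k^*$.

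**Lemma A.3.** *For every $J\subseteq O_{k+1}$ there are $Z\subseteq J$ and $J'\subseteq O_k$ with $|J'|\ge\max\{|J|,N_k|Z|\}$, such that each step of $J'$ is reached from $Z$ by at most $D_k$ $k$-links.*

*Proof.* We treat the roomy and tight steps of $J$ separately. The resulting sets consist of steps of different types, so they are disjoint and the bounds add.

*Roomy steps.* Scan them from latest to earliest. Add a step to $Z$ if it shares no key with those already added. Let $J'$ consist of $J$ and all roomy steps placed at keys of $Z$. Each member of $J'$ is within one link of $Z$. Each step of $Z$ found at least $N_k$ occupied places, and these places are disjoint for different steps.

*Tight steps.* Put $J^{(D_k)}=J$. For $d=D_k,\dots,1$, let $U_d$ be the keys listed by $J^{(d)}$, and let $J^{(d-1)}$ be the steps placed at those keys in layer $d$. Every step of $J^{(d)}$ found all its keys full in layer $d$. So each step of $J^{(d-1)}$ is linked from $J^{(d)}$, and Lemma A.2 gives $|J^{(d-1)}|\ge2|J^{(d)}|$.

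Form $Z$ by choosing, for each key of $U_{D_k}$, one step of $J$ that lists it. Then $J^{(D_k-1)}$ is linked from $Z$ and has size at least $32N_k2^{-D_k}|Z|$. Take $J'=J^{(0)}$. ∎

### A.4 Witness trees

Let $\beta(i)$ be the bin of step $i$, and put

$$Y_\beta(\ell)=\sum_{n_0<i\le\ell}\big(\mathbb 1[\beta(i)=\beta]-2\rho_\beta(i)\big).$$

If step $\ell$ is the $t$-th overflow of bin $\beta$, the acceptance rule gives

$$Y_\beta(\ell)\ge K-1+t.\tag{8}$$

A *witness* is a rooted tree on distinct steps whose edges are links from parent to child. Some vertices, with pairwise distinct bins, are *flagged*. Its *score* is $\sum_{v\text{ flagged}}Y_{\beta(v)}(v)$. Each $k$-link has *weight* $2\Lambda_k$. The *surplus* is the score minus the total weight.

**Lemma A.4.** *Suppose that step $\ell$ reaches every step of a set $J\subseteq O_k$ by at most $D_k$ $k$-links. Then $\ell$ is the root of a witness with surplus at least $|J|/2$.*

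*Proof.* Put $J_k=J$ and $Z_k=\{\ell\}$. For $i=k-1,\dots,1$, apply Lemma A.3 to $J_{i+1}$ to obtain $Z_i$ and $J_i$. Then $|J_1|\ge|J|$, and $|Z_i|\le|J_1|/N_i$ for $1\le i<k$. Let $Z_0$ contain the last step of $J_1$ in each bin that $J_1$ meets.

For $i=1,\dots,k$, join each step of $Z_{i-1}\subseteq J_i$ to $Z_i$ by at most $D_i$ $i$-links. The union of these paths has a spanning tree directed away from $\ell$. Flag $Z_0$. By (8), the score is at least $(K-1)|Z_0|+|J_1|$. The weight is at most

$$2\Lambda_1D_1|Z_0|+|J_1|\sum_{i\ge2}\frac{2\Lambda_iD_i}{N_{i-1}}\le\frac K8|Z_0|+\frac{|J_1|}2\sum_{i\ge2}\frac i{4^i}\le\frac K8|Z_0|+\frac{|J_1|}4.\qquad∎$$

Let $\mathcal G_i$ record $S_i$ together with the jobs, proposals, lists and tags of all steps after $i$.

**Lemma A.5.** *Given $\mathcal G_{\ell-1}$, step $\ell$ is the root of a witness with surplus at least $t$ with probability at most $11e^{-t}$.*

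*Proof.* Given $\mathcal G_i$, step $i$ has bin $\beta$ with probability $\rho_\beta(i)$.

Next fix a key with machine $u$ and label $h$. It can occur at step $i$ only if $T(z_u)\le2^h$, and job $j$ tags it with probability at most $2^{a-h}p_{uj}$. By feasibility, it is tagged on the $k$-list of step $i$ with probability at most

$$\frac{2^{a-h}}i\sum_{j\in S_i}p_{uj}y^k_{uj}\le\frac{8\cdot2^a}{\varepsilon_k\,i}.$$

The $k$-list of a later step is determined by $\mathcal G_i$ and has at most $N_k$ keys. So that step has a $k$-link to $i$ with conditional probability at most $8\cdot2^aN_k/(\varepsilon_ki)\le2^{2\Lambda_k}/i$.

Fix a tree rooted at $\ell$, including its steps, edge tiers and flags. Let $B_i$ be the set of bins of flagged vertices $v\ge i$. If the tree is a witness, its score is $\sum_{n_0<i\le\ell}\xi_i$, where

$$\xi_i=\mathbb 1[\beta(i)\in B_i]-2\sum_{\beta\in B_i}\rho_\beta(i).$$

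If $i$ is not a vertex, then $B_i$ is determined by $\mathcal G_i$. In that case $\mathbb E[e^{\xi_i}\mid\mathcal G_i]\le1$, because $1+(e-1)\rho\le e^{2\rho}$. If $i$ is a vertex, we use $e^{\xi_i}\le e$. Exposing the steps backwards gives

$$\mathbb E\big[\mathbb 1[\text{witness}]\,e^{\text{surplus}}\,\big|\,\mathcal G_{\ell-1}\big]\le e\prod_{i\text{ non-root}}\frac ei\Big(\frac2e\Big)^{2\Lambda_{k(i)}},$$

where $k(i)$ is the tier of the edge into $i$.

There are at most $4^v$ ordered tree shapes with $v$ edges. Summing over shapes, flags, tiers and steps gives at most

$$2e\sum_{v\ge0}\Big(8eH\sum_k(2/e)^{2\Lambda_k}\Big)^v\le4e<11,$$

since $H\le3a$ and $a\ge2^{10}$. Markov's inequality completes the proof. ∎

### A.5 Proof of Proposition 3.2

**Jobs placed in the tiers.** A step in $O_k$ is the root of a witness with surplus at least $N_{k-1}/2$. For $k=1$, flag the step itself and use (8). For $k>1$, apply Lemma A.3 to this single step, and then Lemma A.4.

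By Lemma A.1, the job of step $\ell$ has $\mathbb E\,2^{\eta_j}\le4\Gamma/\ell$, and $\eta_j$ is determined by $\mathcal G_{\ell-1}$. So by (6) and Lemma A.5, the total price $\pi_k$ of tier $k$ satisfies

$$\mathbb E\pi_k\le4\Gamma H\cdot2^{4\Lambda_k+1}\cdot11e^{-32\Lambda_k}\le2^{-\Lambda_k-k}.$$

We have $N_k2^{-D_k}=K2^{-k-b}$. In setting (O), (2) then gives $r_k(h)=O(a/2^k)$. In setting (S), $2^b\ge K$ gives $r_k(h)\le3R_{\Lambda_k}(h)$. In either case, (7) and Lemma 2.3 bound the expected cost of tier $k$ by $O(D_k^2a/2^k)$. The sum over $k$ is $O((b+1)^2a)$.

**Failed jobs.** A step refused by tier $k^*$ is the root of a witness with surplus at least $N_{k^*}/2$, as above.

Suppose instead that a tiny step fails at key $(u,h,a)$. The earlier jobs placed there have total size at least $2^h$. The tags are independent of the run, so the expected number of these jobs that tag the key is at least $2^a$. By Chebyshev's inequality, with probability at least $1/2$ at least $2^{a-1}\ge N_{k^*}$ of them do. Lemma A.4 then gives a witness with surplus at least $N_{k^*}/2$.

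So, given $\mathcal G_{\ell-1}$, step $\ell$ fails with probability at most $22e^{-64a^4}$. By Lemma 3.1(1), the failed jobs have total price $\pi$ with $\mathbb E\pi\le88\Gamma e^{-64a^4}$.

In setting (S), their cost is at most $m\pi\le2^{a^2}\pi$, because $W\ge\varphi(1)/m$. In setting (O), increase all their labels by $a$. By (2), label $h$ now has load at most $10\cdot2^h$. By (1), the price grows by a factor of at most $2^{2\kappa a}\le2^{2a^3}$. Lemma 2.3(1) then bounds the cost by $80+2^{2a^3+2}\pi$. In both settings the failed jobs have expected cost $O(1)$, which proves the proposition. ∎
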